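# Gradient and nonlocal Hamiltonian closures for three moments of the Vlasov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We close the first three moments of the one-dimensional Vlasov equation with a heat flux that is an arbitrary smooth, Galilean invariant functional of the fluid fields. We solve the Jacobi identity near every state whose heat flux has no multiple zero. The solutions involve two derivatives of the entropy variable and finitely many Casimir invariants. They include closures that were thought to be excluded. We also show that a Hamiltonian closure with no heat flux on homogeneous states has none at any order of perturbation theory.

## 1. Introduction

The Vlasov equation is Hamiltonian with respect to a noncanonical Poisson bracket [2]. Fluid models are obtained by keeping a few velocity moments and expressing the higher ones through them. The truncated bracket is always antisymmetric, but for most closures it violates the Jacobi identity.

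For the density $\rho$, velocity $u$ and pressure $\rho^3S$, Perin, Chandre, Morrison and Tassi [1] found that the pointwise Hamiltonian closures are those with heat flux $\rho^4Q(S)$, where $Q$ is arbitrary. They also stated that no Hamiltonian closure depends on derivatives of the fields. Later work increased the number of moments [3–6], and Oufar and Chandre [7] gave the known examples a common parametric form. All these closures are pointwise. Many closures in practical use are not: Fourier's law contains a gradient, and Landau-fluid [8] and neural-operator closures [9] are nonlocal.

The purpose of this paper is to solve the three-moment problem with no locality assumption. The answer is much larger than the family of [1]. For instance, with $D=\rho^{-1}\partial_x$ and constants $Q_*\ne0$, $\ell>0$, the closure

$$Q=\frac{Q_*S^2}{\left(1+\ell^2D^2\log S\right)^2}\tag{1}$$

is Hamiltonian on the states with $S>0$ and $1+\ell^2D^2\log S>0$. These include a neighbourhood of every homogeneous state of positive pressure. The exclusion of derivatives in [1] therefore needs an extra hypothesis, which we identify.

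We reduce the problem to a scalar first-order operator, a step related to the partial decoupling of [7]. When the coefficient of such an operator depends on finitely many derivatives, the Hamiltonian ones were classified by Gel'fand and Dorfman [10], Olver [11] and others (see [12]). That classification is not new here. Our contributions are its role in the closure problem, the classification for arbitrary functional coefficients, and the consequences near equilibria.

Section 2 fixes the setting. Section 3 states the classification, Section 4 analyses the resulting models, and Section 5 summarizes. The longer proofs are in the appendices.

## 2. Background

Let $x\in\mathbb T=\mathbb R/\mathbb Z$ and $P_i=\int v^if\,dv$. On functionals of $P_0,P_1,P_2$, the Vlasov bracket takes the Kupershmidt–Manin form [13]

$$\{F,G\}=\sum_{i,j=0}^2\int jP_{i+j-1}\left(G_j\,\partial_xF_i-F_j\,\partial_xG_i\right)dx,\qquad F_i=\frac{\delta F}{\delta P_i}.$$

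It involves $P_3$. We write

$$P_0=\rho,\quad P_1=\rho u,\quad P_2=\rho u^2+\rho^3S,\quad P_3=\rho u^3+3\rho^3uS+\rho^4Q .$$

Introduce the functionals

$$R(\phi)=\int\phi\rho\,dx,\qquad M(\xi)=\int\xi\rho u\,dx,\qquad \Sigma(a)=\int a\rho S\,dx,$$

and the Wronskian $W(a,b)=a'b-ab'$. The change of variables of [1] does not depend on how $Q$ is chosen. It gives the following nonzero brackets:

$$\begin{aligned}\{R(\phi),M(\xi)\}&=R(\xi\phi'),&\{M(\eta),M(\xi)\}&=M(W(\eta,\xi)),\\ \{\Sigma(a),M(\xi)\}&=\Sigma(\xi a'),&\{\Sigma(a),\Sigma(b)\}&=2\int Q\,W(a,b)\,dx .\end{aligned}\tag{2}$$

The energy $H=\frac12\int(\rho u^2+\rho^3S)\,dx$, plus the energy of an external or self-consistent potential $V$, generates

$$\begin{aligned}\dot\rho&=-\partial_x(\rho u),\\ \dot u&=-u\partial_xu-\rho^{-1}\partial_x(\rho^3S)-\partial_xV,\\ \dot S&=-u\partial_xS-\rho^{-3}\partial_x(\rho^4Q).\end{aligned}\tag{3}$$

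The total mass is a Casimir invariant for every $Q$, so we set it to $1$. All the data below may depend on it as a parameter. The mass coordinate $m(x)=\int_0^x\rho$ is then a diffeomorphism of $\mathbb T$. We call *profile* the function $s$ defined by $S=s\circ m$. Note that $dm=\rho\,dx$ and $d/dm=D$.

Fix an open, translation invariant set $\mathcal V\subset C^\infty(\mathbb T)$ of profiles. A *closure* is a smooth map

$$(\rho,u,S)\mapsto Q\in C^\infty(\mathbb T),$$

defined for $\rho>0$, all $u$ and $s\in\mathcal V$, and unchanged when a constant is added to $u$. Smoothness is meant in the usual sense for Fréchet spaces [14], and $dQ$ denotes the derivative. The value $Q(x)$ may depend on the fields everywhere.

The closure is *Hamiltonian* if the bracket (2) satisfies the Jacobi identity. Second derivatives of the observables cancel in that identity [2], so it suffices to test it on $R$, $M$ and $\Sigma$.

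## 3. Closures without a locality assumption

We first give the answer near a homogeneous state with nonzero heat flux. Choose a function $L(S,DS;c)$, determine the number $c$ from $\int\rho L\,dx=0$, and set

$$Q=\pm\left(\frac{\partial L}{\partial S}-D\frac{\partial L}{\partial(DS)}\right)^{-2}.$$

Subject to the nondegeneracy conditions of Theorem 3, these are all the Hamiltonian closures near such a state. The closures of [1] correspond to $L=\kappa(S)-c$.

The derivation starts from a criterion that holds at every state. From now on, primes and $\partial$ refer to $m$ unless stated otherwise.

**Theorem 1.** *A closure is Hamiltonian if and only if the following two conditions hold.*

*(i) $Q=Q[s]\circ m$, where $s\mapsto Q[s]$ commutes with translations.*

*(ii) For every $s\in\mathcal V$, with $J=2Q\partial+Q'$, the operator $T=dQ\circ J$ has the form*

$$Th=(\alpha h'')'+\beta h'+\gamma h\tag{4}$$

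*for some smooth functions $\alpha,\beta,\gamma$.*

The proof is in Appendix A.

Suppose that $Q=q(m,s,p,r)$, with $p=s'$ and $r=s''$. Then

$$T=2qq_r\,\partial^3+(2qq_p+5q_rDq)\,\partial^2+\cdots,$$

where $D$ acts as a total derivative. Condition (4) says that the second coefficient is the derivative of the first, that is,

$$2q\,Dq_r-3q_r\,Dq=2q\,q_p.\tag{5}$$

Where $q\neq0$, the function $A=|q|^{-1/2}$ turns this into the Helmholtz condition

$$DA_r=A_p.\tag{6}$$

Every Euler–Lagrange expression $E(L)=L_s-DL_p$ with $L=L(m,s,p)$ satisfies (6).

Conversely, the coefficient of $s'''$ in (6) gives $A_{rr}=0$. Choose $L_0$ with $\partial_p^2L_0=-A_r$. Then $A-E(L_0)$ is independent of $r$, and by (6) also of $p$. One more quadrature, in $s$, gives $A=E(L)$. This construction works in a tube around the 2-jet of any profile, and it depends smoothly on parameters.

**Corollary.** *Let $Q$ be a smooth function of $x$ and of finitely many derivatives of $\rho,u,S$. It is Hamiltonian if and only if it depends only on $(S,DS,D^2S)$ and solves (5). If, moreover, it is smooth for all values of $DS$ and $D^2S$, then it depends on $S$ alone.*

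*Proof.* Appendix A shows that a Hamiltonian $Q$ is invariant under $u\to u+\partial_x\phi$. For a local closure this implies Galilean invariance, so Theorem 1 applies. By (i), $Q=q(s,s',\dots,s^{(k)})$.

Since $T$ has order at most three, $\partial q/\partial s^{(j)}=0$ for $j\ge3$ wherever $q\ne0$. The same is true in the interior of the zero set of $q$, and hence everywhere. Condition (ii) now reduces to (5).

For the last claim, fix $(s,p)$ and take a maximal interval of values of $r$ on which $q\ne0$. There $A$ is affine in $r$, so it cannot tend to infinity at a finite endpoint. The interval is therefore $\mathbb R$, and $A$, being positive and affine, is constant in $r$. Thus $q_r=0$, and (5) gives $q_p=0$. ∎

The exclusion of derivatives in [1] is thus correct for closures that are regular at arbitrarily large gradients, and false on general open sets of states. Appendix D of [1] asks the integrand of the Jacobi identity to vanish. The term $(\alpha h'')'$ contributes an exact derivative to this integrand and was missed.

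We now turn to nonlocal closures. A *Casimir of $J$* is a smooth functional $C[s]$ with $dC\circ J=0$.

**Theorem 2.** *Suppose that $Q[s_0]$ has $n\ge0$ zeros, all simple, and let $\nu=\max(n,1)$. Condition (ii) holds near $s_0$ if and only if, near $s_0$,*

$$Q[s](m)=q\big(m,s(m),s'(m),s''(m);\,C[s]\big),\tag{7}$$

*where $C=(C_1,\dots,C_\nu)$ are Casimirs of $J$, and $q$ is smooth and solves (5) for each fixed value of $C$.*

The hypothesis on the zeros is open. By Sard's theorem, applied to the family $s+t$ with $t\in\mathbb R$, it is also dense in any open set on which $dQ(1)$ has no zero.

When there are no zeros, the Casimir can be made explicit.

**Theorem 3.** *Suppose that $Q[s_0]$ has no zero. Condition (ii) holds near $s_0$ if and only if there is a smooth function $L(m,s,p;c)$ such that, near $s_0$,*

$$Q[s]=\pm E(L)^{-2}\Big|_{c=C[s]},\qquad \int L(m,s,s';C[s])\,dm=0 .\tag{8}$$

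*Here $E(L)\neq0$ and $\int L_c\,dm\ne0$, so that the second equation defines $C$. If $s_0$ is constant and (i) holds, $L$ can be taken independent of $m$.*

Both theorems are proved in Appendices B and C. We give three examples.

1. The choice $L=|Q_*|^{-1/2}\big[\log s-\tfrac12\ell^2(p/s)^2-c\big]$ gives the closure (1).

2. Derivatives can also enter where the heat flux changes sign. With $y=S-S_0$ and a constant $\lambda$, take
$$Q=y\left[1-\lambda\left(2yD^2y+\tfrac12(Dy)^2\right)\right]^{-2}.\tag{9}$$
For $y\ne0$ this comes from $L=\operatorname{sgn}(y)|y|^{1/2}(2+\lambda p^2)$. Equation (5) then holds at $y=0$ by continuity.

3. The dependence on $m$ cannot always be removed. Take $L=(1+\epsilon\sin2\pi(m-c))s-1$ with $0<\epsilon<1$. Let $\mathcal V$ be the set of profiles for which $\int L\,dm=0$ has a root with $\int L_c\,dm>0$; it contains $1+\frac12\cos2\pi m$. This root is unique modulo 1 and follows translations of $s$. Hence $Q=(1+\epsilon\sin2\pi(m-C[s]))^{-2}$ is Hamiltonian. It depends on the mass between $x$ and a point selected by the whole profile.

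## 4. Analysis of the reduced fluid models

We consider the homogeneous equilibria $\rho=1$, $u=0$, $S=S_0$. By (i), $Q_0=Q[S_0]$ is a constant.

### 4.1. Case $Q_0=0$

This case covers the Maxwellian. It lies outside Theorem 2, but the Taylor series of the closure is still strongly constrained.

**Theorem 4.** *Let $Q$ be Hamiltonian with $Q[S_0]=0$. Let $Q_j(y)$ be the term of degree $j$ in the Taylor series of $Q[S_0+y]$. Then one of the following holds.*

*(a) Every $Q_j$ vanishes.*

*(b) The first nonzero term is $\mu\left(\int y\,dm\right)^N$, with $\mu$ constant.*

*(c) The first nonzero term is $\mu y^N$, with $\mu$ constant, and every $Q_j$ is a polynomial in $y,y',y''$.*

The proof is in Appendix D. All three cases occur: take $Q=0$, $Q=(\int y\,dm)^N$ and the closure (9).

The first consequence is that the linear response on nonzero wave numbers is a single real constant. No closure whose linearization is Fourier's law or the Hammett–Perkins law is Hamiltonian for the bracket (2).

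The second consequence concerns closures that give zero heat flux for all constant profiles near $S_0$, as agreement with Maxwellians of different temperatures requires. Taking $y$ constant rules out (b) and (c). Hence **such a closure, if Hamiltonian, is adiabatic to all orders**. If it is analytic, it vanishes near $S_0$.

### 4.2. Case $Q_0\neq0$

By Theorem 3 and (6), the linear response at wave number $k\neq0$ is

$$\delta Q=\mu(k)\,\delta S,\qquad \mu(k)=\mu_0+\mu_2k^2,$$

with real $\mu_0$ and $\mu_2$. Couple (3) to the Poisson equation $-\partial_x^2V=\omega_p^2(\rho-1)$. Linearization shows that the phase velocity $w$ satisfies

$$(w^2-w_k^2)\,(w-\mu(k))=4Q_0,\qquad w_k^2=3S_0+\omega_p^2/k^2 .$$

For the closure (1), $\mu(k)=2Q_0(1+\ell^2k^2)/S_0$. If $Q_0>0$, the left side vanishes at $w=\pm w_k$ and is at least $6Q_0$ at $w=0$. There are therefore three distinct real roots for every $k\neq0$. The case $Q_0<0$ follows from $w\to-w$. The equilibria are spectrally stable, and the entropy wave is dispersive.

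The three Casimir invariants of [1] have analogues with gradients. Let $L=L_0(s,p)-c$, $A=E(L_0)$ and $Q=\varsigma A^{-2}$, where $\varsigma=\pm1$. Then $J=2\varsigma A^{-1}\partial A^{-1}$, so the mass and the entropy $\int\rho L_0\,dx$ are Casimir invariants.

For the third invariant, put $e=L_0-p\,\partial_pL_0$. We have $De=pA$ and $e_p=pA_r$. It follows that $Ae$ satisfies (6), so locally $\varsigma Ae/4=E(\Pi)$ for some $\Pi(s,p)$. Under the flow of $\Sigma(h)$, both $\int u\,dx$ and $\int\rho\Pi\,dx$ change at the rate $\int hs'\,dm$. Both commute with $R$ and $M$. Hence $\int(u-\rho\Pi)\,dx$ is a Casimir invariant.

For the closure (1), the entropy is

$$\mathcal C=\int\rho\left[\log S-\tfrac12\ell^2(D\log S)^2\right]dx ,$$

and it yields a nonlinear bound. Let $H_i=\frac12\int\rho^3S\,dx$. Since the electrostatic energy is nonnegative, $H_i\le H$. Jensen's inequality for the measure $dm$ gives

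$$\log 2H_i\ge\int(2\log\rho+\log S)\,dm .$$

Every smooth solution in the domain of (1) therefore obeys

$$\log\frac H{H_i}+2\int\rho\log\rho\,dx+\frac{\ell^2}2\int\rho\,(D\log S)^2dx\ \le\ \Delta:=\log 2H-\mathcal C .$$

The three terms on the left are nonnegative. The right side is conserved and vanishes at the equilibria.

In particular, $\log s$ is bounded in $H^1$ uniformly in time. It stays within $\sqrt{2\Delta}/\ell$ of the interval $[\mathcal C,\mathcal C+\Delta]$, and it cannot steepen into a jump in the mass coordinate. The entropies of the pointwise closures give no such control of gradients.

## 5. Summary

We have reduced the Jacobi identity for arbitrary smooth, Galilean invariant three-moment closures to the criterion of Theorem 1. We have solved it for all differential closures, and for all nonlocal closures near states without multiple zeros of the heat flux. Two derivatives of $S$ are allowed, and nonlocality enters only through the mass coordinate and finitely many Casimirs. Near Maxwellian equilibria the constraint is much stronger, as Theorem 4 shows.

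Two questions remain open. We have no normal form for nonlocal closures at states where $Q$ has multiple zeros, beyond Theorems 1 and 4. We also have not studied the Cauchy problem for the dispersive models.

## Appendix A. The Jacobi identity

Triples containing at most one $\Sigma$ do not involve $Q$. They satisfy the Jacobi identity because (2) then describes vector fields acting on functions. Three types of triple remain. In the first two, primes refer to $x$.

**The triple $(R,\Sigma,\Sigma)$.** The flow of $R(\phi)$ is $\delta u=-\phi'$, and the identity says that it leaves $Q$ unchanged. Together with Galilean invariance, this means that $Q$ is independent of $u$.

**The triple $(M,\Sigma,\Sigma)$.** The flow of $M(\xi)$ has $\delta\rho=-(\xi\rho)'$ and $\delta S=-\xi S'$. Since

$$W(\xi a',b)+W(a,\xi b')=(\xi W(a,b))',$$

the identity reads $\int(\delta Q+\xi Q')\,W(a,b)\,dx=0$.

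Wronskians of functions supported in an interval span all test functions on that interval. Indeed, $W(w,x)-W(xw,1)=-2w$, and the factors $x$ and $1$ may be cut off outside the support of $w$.

The identity is thus equivalent to $\delta Q=-\xi Q'$. Integrating along isotopies, $Q$ transforms as a scalar under orientation-preserving diffeomorphisms. Applying this to the diffeomorphism $m$ and to translations gives (i). Conversely, (i) implies both identities.

**The triple $(\Sigma,\Sigma,\Sigma)$.** The flow of $\Sigma(h)$ fixes $\rho$ and gives $\delta s=-2Jh$, where $h$ is regarded as a function of $m$. The identity becomes

$$\int\big[(Th)\,W(a,b)+(Ta)\,W(b,h)+(Tb)\,W(h,a)\big]\,dm=0 .\tag{A.1}$$

We show that a linear map $T$ satisfies (A.1) if and only if it has the form (4).

The cyclic sums of $hW(a,b)$, $h'W(a,b)$ and $h''W(a,b)'$ vanish identically. The cyclic sum of $(\alpha h'')'W(a,b)$ is therefore the derivative of the cyclic sum of $\alpha h''W(a,b)$. Hence (4) implies (A.1).

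Conversely, assume (A.1), and take $a,b$ supported in an interval disjoint from the support of $h$. Only the first term survives, so $Th=0$ on that interval. By Peetre's theorem [15], a linear map of $C^\infty(\mathbb T)$ that does not increase supports is a differential operator with smooth coefficients. Write $T=\sum_{j\le l}t_j\partial^j$ with $t_l\not\equiv0$.

Insert $a=\phi\, e^{ikm}$, $b=e^{2ikm}$ and $h=e^{-3ikm}$, with $k\in2\pi\mathbb Z$. The coefficient of $k^{l+1}$ in (A.1) gives

$$\big(5-2^{l+2}-(-3)^l\big)\int t_l\phi\,dm=0\qquad\text{for all }\phi.$$

The prefactor vanishes only for $l=0,1,3$. If $l=3$, subtract the solution $(t_3h'')'$. What remains has order at most two, and hence at most one. This proves (4) and Theorem 1.

## Appendix B. The derivative of the closure along Hamiltonian flows

Assume (ii) near $s_0$, and let $Q[s_0]$ have $n$ zeros, all simple. The same then holds for nearby profiles, and the zeros depend smoothly on $s$. Let $I_1,\dots,I_\nu$ be the components of $\{Q\neq0\}$, and put

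$$A=|Q|^{-1/2},\qquad\theta_j(y)=\int_{I_j}Ay\,dm .$$

These one-forms are smooth in $s$. To see this for $n>0$, map $I_j$ affinely onto $(0,1)$. There $|Q|$ becomes $t(1-t)$ times a smooth positive function of $(s,t)$.

**Step 1: the range of $J$ is $\ker\theta$.** On $I_j$ we have $J=\pm2A^{-1}\partial A^{-1}$. This gives $\theta(Jh)=0$, and it settles the case $n=0$.

At a simple zero $z$, the function

$$h=\tfrac12\operatorname{sgn}(Q)\,A\int_z^mAy$$

solves $Jh=y$. The substitution $z+t(m-z)$ in the integral shows that $h$ is smooth across $z$. The solutions issued from the two ends of $I_j$ agree exactly when $\theta_j(y)=0$.

**Step 2: a commutator.** Let $X_a$ be the vector field $s\mapsto Ja$, so that $X_aQ=Ta$. Integration by parts and (A.1) give

$$\int h\,[X_a,X_b]\,dm=\int\big[(Ta)W(b,h)+(Tb)W(h,a)\big]dm=-\int(Th)\,W(a,b)\,dm .$$

Thus

$$[X_a,X_b]=-T^*W(a,b).\tag{B.1}$$

Let $m$ lie outside the supports of $a$ and $b$. By (4), $X_aQ(m)$ and $X_bQ(m)$ vanish for all $s$. The commutator then also annihilates $Q(m)$. Since Wronskians span the test functions,

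$$dQ(T^*w)(m)=0\qquad\text{for }m\notin\operatorname{supp}w.\tag{B.2}$$

**Step 3: $TA=0$ on each $I_j$.** Suppose that $TA(m_0)\ne0$. Choose $w_1$ and $w_2$ supported just to the left and just to the right of $m_0$, with $\int w_i\,TA\,dm=1$.

The function $y=T^*(w_1-w_2)$ satisfies $\int Ay\,dm=0$. Hence $y=Jh$, where $h=\pm\frac12A\int^mAy$ has compact support in $I_j$ and equals $\pm\frac12A$ near $m_0$. It follows that

$$dQ(y)(m_0)=Th(m_0)=\pm\tfrac12TA(m_0)\neq0,$$

which contradicts (B.2).

**Step 4: factorization.** On $I_j$, divide $T$ by $J$ to get $T=KJ+t_0$, with $K$ of order at most two and $t_0$ a function. Since $JA=TA=0$, we have $t_0=0$.

The coefficients of $K$ extend smoothly across each zero $z$. Indeed, any $y$ can be modified away from $z$ into some $\tilde y\in\ker\theta$. Then $Ky=dQ(\tilde y)$ on a punctured neighbourhood of $z$, and the right side is smooth. Apply this to $y=1$, $m-z$ and $(m-z)^2$.

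We conclude that

$$dQ(y)=Ky\qquad\text{for all }y\in\ker\theta,\tag{B.3}$$

where $K$ is a differential operator of order at most two with smooth coefficients on $\mathbb T$.

**Step 5: involutivity.** Since $T=KJ$ and $J^*=-J$, equation (B.1) gives $[X_a,X_b]=JK^*W(a,b)\in\ker\theta$. The $X_a$ fill $\ker\theta$ by Step 1. Therefore $d\theta=0$ on $\ker\theta$.

## Appendix C. Integration of the closure

**Sufficiency in Theorem 2.** Since $dC\circ J=0$, the operator $T$ is the same as if $C$ were constant. Equation (5) then gives (4).

**Construction of the Casimirs.** Assume (ii). By Step 5, the Frobenius theorem in finite codimension (see [16]) provides, near $s_0$, a smooth map $C$ into $\mathbb R^\nu$ with $\ker dC=\ker\theta$ and $C[s_0]=0$. We recall its construction.

Write $s=s_0+y+t$, with $y\in\ker\theta_{s_0}$ and $t$ in a $\nu$-dimensional complement. Then $\ker\theta$ is given by an equation $\delta t=\Psi(y,t)\,\delta y$. For small $(y,c)$, solve the finite-dimensional equation

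$$dt/d\lambda=\Psi(\lambda y,t)\,y,\qquad t(0)=c,$$

and let $\tau(y,c)=t(1)$. The classical Frobenius theorem, applied in the span of $y$, $\delta y$ and the complement, shows that the graph of $\tau(\cdot,c)$ is tangent to $\ker\theta$. Finally, solve $t=\tau(y,c)$ for $c=C[s]$.

Here and below, the implicit function theorem is used only for finitely many unknowns, with parameters in a Fréchet space [17].

**Necessity in Theorem 2.** Choose two families, $i=1,2$, of nonnegative bump functions. Each family has one member supported in each $I_j$, and all the supports are disjoint. The form $\theta$, and hence $dC$, is invertible on the span of either family.

For $(s,c)$ in a convex neighbourhood of $(s_0,0)$, there is therefore a unique small combination of the $i$-th family whose addition to $s$ gives a profile $\Gamma_i(s,c)$ with

$$C[\Gamma_i(s,c)]=c.$$

The map $\Gamma_i$ is smooth, and $\Gamma_i(s,C[s])=s$.

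The variation $d_s\Gamma_i(y)$ lies in $\ker\theta$. It equals $y$ away from the supports of the $i$-th family. At such points, (B.3) gives

$$d_s(Q\circ\Gamma_i)(y)(m)=(Ky)(m),\tag{C.1}$$

with $K$ evaluated at $\Gamma_i(s,c)$. The right side vanishes when $y(m)=y'(m)=y''(m)=0$. Integrating along segments, we obtain

$$Q[\Gamma_i(s,c)](m)=q_i\big(m,s(m),s'(m),s''(m);c\big).$$

The function $q_i$ is smooth in a tube around the 2-jet of $s_0$. To see this, evaluate on $s=s_0+\sum_{k=0}^2z_k\phi_k(\cdot-m)$, where $\phi_k^{(l)}(0)=\delta_{kl}$ for $l\le 2$.

For $(s,c)$ close to $(s_0,0)$ we have $\Gamma_2(\Gamma_1(s,c),c)=\Gamma_1(s,c)$. Hence $q_1=q_2$ where both are defined, and they combine into a single function $q$. Setting $c=C[s]$ gives (7).

Finally, (C.1) identifies $K$ with $q_r\partial^2+q_p\partial+q_s$. Condition (4) for $T=KJ$ is then equation (5). It holds for all $(s,c)$ near $(s_0,0)$, and for every value of $s'''$ because it is affine in $s'''$. This proves Theorem 2.

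**Proof of Theorem 3.** Let $n=0$ and assume (ii). By (6), $|q|^{-1/2}=E(L)$ for some $L(m,s,p;c)$. Put

$$\Phi(s,c)=\int L(m,s,s';c)\,dm .$$

At points where $C[s]=c$, we have $d_s\Phi=\theta$. So $\Phi(\cdot,c)$ is constant along curves in this level set.

For $c=C[s]$, the curve $\lambda\mapsto\Gamma_1(s_0+\lambda(s-s_0),c)$ joins $\Gamma_1(s_0,c)$ to $s$ within the level set. After subtracting $\Phi(\Gamma_1(s_0,c),c)$ from $L$, we therefore have $\Phi(s,C[s])=0$. Differentiation gives

$$\theta+\Phi_c\,dC=0,$$

so $\Phi_c\neq0$. This is (8).

Conversely, (8) gives $dC=-\Phi_c^{-1}\int E(L)\,\delta s\,dm$. This form annihilates the range of $J=\pm2E(L)^{-1}\partial E(L)^{-1}$, so Theorem 2 applies.

If $s_0$ is constant and (i) holds, take the constants as the complement in the construction of $C$. That construction then commutes with translations, so $C$ is translation invariant. Every nearby pair consisting of a 2-jet at $m=0$ and a value of $C$ is attained by some profile. Translating this profile shows that $q$ is independent of $m$. The quadratures that produce $L$ preserve this property.

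## Appendix D. Expansion at zero heat flux

Suppose that case (a) of Theorem 4 fails, and let $Q_N$ be the first nonzero term. Put $J_i=2Q_i(y)\partial+Q_i(y)'$.

Expand (A.1) at $S_0+\epsilon y$ in powers of $\epsilon$. For every $y$ and every $l\geq N$, the operator

$$T_l=\sum_{j=N}^{l}dQ_j[y]\circ J_{l+N-j}$$

satisfies (A.1), and so has the form (4). In particular, $Q_N$ is itself a Hamiltonian closure on all of $C^\infty(\mathbb T)$.

Suppose first that $Q_N(y)$ is a constant function $g(y)$ for every $y$. Then $T_Nh=2g\,dg(h')$ is a constant function that vanishes outside the support of $h$. By a partition of unity, $T_N=0$. Thus $dg$ annihilates functions of zero mean wherever $g\ne0$, and hence everywhere, since $g$ is polynomial. This is case (b).

Assume from now on that $Q_N(y)$ is nonconstant for some $y$.

**Lemma.** *Let $G_y$ be a distribution on an open set $U\subset\mathbb T$ that depends polynomially on $y$. If $G_y(J_Nh)=0$ for all $y$ and all $h\in C_c^\infty(U)$, then $G=0$.*

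*Proof.* Suppose that $G\ne0$. By translation invariance, every sufficiently short closed interval admits some $y$ for which $Q_N(y)$ has no zero on it. Such $y$ form an open set, and a nonzero polynomial cannot vanish on an open set. So we can find an interval $I\subset U$ and a $y$ such that $Q_N(y)$ has no zero on $\bar I$ and $G_y|_I\neq0$.

The hypothesis reads $2Q_NG'+Q_N'G=0$. Fix $z\in C^\infty(\mathbb T)$. For small $t$, it follows that $G_{y+tz}$ is smooth on $I$ and that

$$G_{y+tz}(m)^2\,Q_N(y+tz)(m)=\pi(t)$$

is independent of $m\in I$. This is an identity between polynomials in $t$, and $\pi(0)\neq0$.

The ratio $Q_N(y+tz)(m)/Q_N(y)(m)$ is therefore a divisor of $\pi$ that equals 1 at $t=0$. There are finitely many such divisors. By continuity, the ratio does not depend on $m\in I$.

Taking $t=1$, every function $Q_N(z)$ is proportional to $Q_N(y)$ on $I$. At a fixed point of $I$ we thus have $Q_N(z)'=\lambda Q_N(z)$ for all $z$, with $\lambda$ independent of $z$. Translation invariance extends this equation to all of $\mathbb T$, and periodicity forces $\lambda=0$. Then every $Q_N(z)$ is constant, a contradiction. ∎

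We now show by induction on $l\geq N$ that $Q_l$ is a polynomial in $y,y',y''$.

Fix $m$, and let $h$ vanish near $m$. Then $T_lh(m)=0$. The terms of $T_l$ with $j<l$ are differential operators by the induction hypothesis, so

$$dQ_l[y](J_Nh)(m)=0 .$$

Apply the Lemma with $U=\mathbb T\setminus\{m\}$. It shows that the distribution $dQ_l[y](\cdot)(m)$ is supported at $m$. Its order is bounded independently of $y$, because $Q_l$ is a continuous polynomial. Hence $Q_l(y)(m)$ is a polynomial in finitely many derivatives of $y$ at $m$. Its coefficients are constant by translation invariance.

For $l=N$, this polynomial is a Hamiltonian closure defined for all values of the derivatives. The Corollary gives $Q_N=\mu y^N$.

For $l>N$, the operator $dQ_l\circ J_N$ is the difference of $T_l$ and the terms with $j<l$, so it has order at most three. Therefore $dQ_l$ has order at most two where $y\neq0$, and hence everywhere. This is case (c), and Theorem 4 is proved.
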